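\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,enumitem,hyperref}
\setenumerate[1]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\diam}{\operatorname{diam}}
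\newcommand{\card}{\operatorname{card}}
\newcommand{\aholder}{C^{0,\alpha}(X,d)}

\begin{document}
\title{Zero-temperature large deviations via first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the zero-temperature large deviation principle of Li and Sun for open continuous distance-expanding maps and H\"older potentials with a unique maximizing measure. The rate at a point $x$ is the least cost of an orbit segment that begins and ends near a chosen point in the support of the maximizing measure and passes near $x$. One such segment gives the lower bound, and Kac's formula gives the upper bound.

The argument starts from the variational principle. It uses neither the Ruelle--Perron--Frobenius theorem nor the spectral decomposition, and it involves no sub-actions, Aubry set, or tropical algebra.
\end{abstract}

\maketitle
\tableofcontents

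\section{Introduction}

As the inverse temperature $\beta$ grows, the equilibrium states $\mu_{\beta A}$ of a potential $A$ concentrate near the supports of its maximizing measures. Large deviation theory (see e.g.~\cite{DZ09}) describes the exponential rate at which they leave the rest of the space.

For subshifts of finite type and H\"older potentials with a unique maximizing measure, Baraviera, Lopes, and Thieullen \cite{BLT06} found this rate by means of an involution kernel. Bissacot, Mengue, and P\'erez \cite{BMP16} dispensed with the kernel, and Mengue \cite{Me18} showed that a limiting rate function on the full shift solves a cohomological equation and is determined by its values on the supports of maximizing measures. For iterated function systems, see Mengue and Oliveira \cite{MO24}. Li and Sun \cite[Theorem~A]{LS24} proved the principle for all open continuous distance-expanding maps by developing a tropical thermodynamic formalism, which Jiang, Li, and Sun \cite{JLS26} carried over to Dini potentials on mixing systems.

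The proofs in \cite{BLT06,BMP16,Me18,LS24,JLS26} start from the leading eigenfunction $u_{\beta A}$ of the Ruelle operator. They extract limits of $\beta^{-1}\log u_{\beta A}$ and then need a uniqueness theorem to identify these limits. In the absence of transitivity, \cite{LS24} also passes through the spectral decomposition. This suggests a question:
\begin{quote}
\it Can the rate be read off from the Birkhoff sums of $A$, without constructing any zero-temperature limit of eigenfunctions?
\end{quote}
The answer is yes, because along an orbit segment that returns close to its starting point, the contribution of an eigenfunction nearly cancels. We proceed in three steps:
\begin{enumerate}
\smallskip
\item Estimating the measure of a set of returning points, with no eigenfunction in the estimate.
\smallskip
\item Showing that the cost of avoiding a small ball centered on the support of the maximizing measure grows linearly in time.
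\smallskip
\item Summing over the first returns to that ball.
\end{enumerate}

\subsection{Distance-expanding maps}
Throughout, $(X,d)$ is a nonempty compact metric space and $T\colon X\to X$ is open, continuous, and \emph{distance-expanding}. The last condition means that for some $\lambda>1$ and $\eta>0$ we have $d(T(x),T(y))\geq\lambda d(x,y)$ whenever $d(x,y)\leq2\eta$. We assume neither transitivity nor surjectivity.

We write $B(x,r)$ for an open ball, $\norm{\cdot}$ for the supremum norm, $\N=\{1,2,\dots\}$, and $S_n\psi\coloneqq\sum_{j=0}^{n-1}\psi\circ T^j$. For $\alpha\in(0,1]$, the space $\aholder$ of real $\alpha$-H\"older functions carries the norm $\norm{A}+\abs{A}_\alpha$, where $\abs{A}_\alpha$ is the H\"older constant.

\subsection{Pressure and Ruelle operators}\label{ss:pressure}
Let $\cM(X,T)$ be the set of invariant Borel probability measures. For $\psi\in C(X,\R)$, put
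\[
P(T,\psi)\coloneqq\sup_{\nu\in\cM(X,T)}\Bigl(h_\nu(T)+\int\!\psi\dd\nu\Bigr),\qquad
Q(T,\psi)\coloneqq\max_{\nu\in\cM(X,T)}\int\!\psi\dd\nu .
\]
A measure attaining $P(T,\psi)$ is an \emph{equilibrium state}, and one attaining $Q(T,\psi)$ is a \emph{maximizing measure}. The \emph{Ruelle operator} is
\[
\cR_\psi f(x)\coloneqq\sum_{z\in T^{-1}(x)}e^{\psi(z)}f(z),
\]
an empty sum being zero.

The proof of the large deviation principle quotes two textbook facts about continuous maps of compact metric spaces. The first is that $\nu\mapsto h_\nu(T)$ is affine \cite[Theorem~8.1]{Wal82}. The second is the variational principle \cite[Section~9.1 and Theorem~9.10]{Wal82}:
\begin{equation}\label{eq:VP}
P(T,\psi)=\lim_{r\to0^+}\limsup_{n\to+\infty}\frac1n\log Z_n(r).
\end{equation}
Here $Z_n(r)$ may be taken to be either the supremum of $\sum_{z\in F}e^{S_n\psi(z)}$ over $(n,r)$-separated sets $F$, or its infimum over finite $(n,r)$-spanning sets $F$.

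\subsection{The large deviation principle at zero temperature}
Probability measures $\{\mu_\beta\}_{\beta>1}$ on $X$ satisfy the \emph{large deviation principle} with \emph{rate function} $I$ if $I\colon X\to[0,+\infty]$ is lower semi-continuous and
\begin{equation}\label{eq:LDP}
\liminf_{\beta\to+\infty}\frac1\beta\log\mu_\beta(\cG)\geq-\inf_{\cG}I,\qquad
\limsup_{\beta\to+\infty}\frac1\beta\log\mu_\beta(\cK)\leq-\inf_{\cK}I
\end{equation}
for all open sets $\cG$ and closed sets $\cK$. As usual, $\inf\emptyset=+\infty$.

\begin{definition}[Loops and their cost]\label{d:loop}
Fix $A\in C(X,\R)$ and $p\in X$. A pair $(z,n)\in X\times\N$ is an \emph{$\epsilon$-loop through $x$} if
\[
z\in B(p,\epsilon),\quad T^n(z)\in B(p,\epsilon),\quad\text{and}\quad T^k(z)\in B(x,\epsilon)\text{ for some }0\leq k<n.
\]
Its \emph{cost} is $nQ(T,A)-S_nA(z)$. Let $I_\epsilon(x)$ be the infimum of the costs of all $\epsilon$-loops through $x$. This quantity is nondecreasing as $\epsilon$ decreases, and we set
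\begin{equation}\label{eq:I}
I(x)\coloneqq\lim_{\epsilon\to0^+}I_\epsilon(x)=\sup_{\epsilon>0}I_\epsilon(x).
\end{equation}
\end{definition}

The next theorem contains \cite[Theorem~A]{LS24}.

\begin{thmx}[Zero-temperature large deviation principle]\label{t:A}
Let $T$ be an open continuous distance-expanding map on a compact metric space $(X,d)$, and $\alpha\in(0,1]$. Let $A\in\aholder$ have a unique maximizing measure, and let $p$ be a point of its support. More generally, it suffices that $p$ lie in the support of every maximizing measure for $A$.

For each $\beta>1$, let $\mu_{\beta A}$ be any equilibrium state for $\beta A$. Then $\{\mu_{\beta A}\}_{\beta>1}$ satisfies the large deviation principle with the rate function $I$ of \eqref{eq:I}.

Consequently, the principle holds for a generic $A\in\aholder$, and for an open and dense set of $A\in\aholder$ when $T$ is Lipschitz.
\end{thmx}

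To compare \eqref{eq:I} with the earlier formulas, write $\overline A\coloneqq A-Q(T,A)$. A function $v\in C(X,\R)$ is a \emph{calibrated sub-action} if $v(x)=\max_{z\in T^{-1}(x)}(v(z)+\overline A(z))$ for all $x\in X$. The following result plays no part in the proof of Theorem~\ref{t:A}.

\begin{thmx}[Identification of the rate function]\label{t:B}
In the setting of Theorem~\ref{t:A}, suppose that $v$ is a calibrated sub-action, and put $R\coloneqq v\circ T-v-\overline A\geq0$. Then $I=\sum_{j\geq0}R\circ T^j$. Moreover, $I$ is the only lower semi-continuous function $J\colon X\to[0,+\infty]$ with $\min J=0$ and $J=R+J\circ T$.
\end{thmx}

The series is the rate function of \cite{BLT06}. A tropical eigendensity in the sense of \cite{LS24}, with eigenvalue $Q(T,A)$, is an upper semi-continuous function $b\colon X\to[-\infty,+\infty)$, not identically $-\infty$, with $b=b\circ T+\overline A$. Taking $J=\max(v+b)-(v+b)$ in Theorem~\ref{t:B} recovers the rate function of \cite[Subsection~4.2]{LS24}.

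\subsection{Comments and outline}
Several ideas below have earlier sources. Computing a small-noise invariant measure from excursions out of a neighborhood of an attractor is the method of Freidlin and Wentzell \cite[Chapter~4]{FW12}, and Kac's formula \cite{Ka47} is its discrete-time form. Leplaideur \cite{Lep05} and Kempton \cite{Ke11} used first returns to study the convergence of equilibrium states at zero temperature. The cost \eqref{eq:I} is a round-trip form of the Ma\~n\'e potential, and \cite{Me18} has a one-way formula in terms of a sub-action. The proof of Theorem~\ref{t:B} adapts the arguments of \cite{Me18}.

For transitive $T$, our Proposition~\ref{p:return} is a familiar consequence of the Ruelle--Perron--Frobenius theorem (see e.g.~\cite[Chapter~5]{PU10}). We prove it directly, so that all cases are handled at once. That proof combines the variational characterization of $g$-measures \cite{Led74,Wal75} with a series taken just above its critical exponent, as in Patterson's construction \cite{Pa76}.

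As in \cite{LS24}, the last sentence of Theorem~\ref{t:A} is deduced from the theorems of Jenkinson and Contreras on typical uniqueness of maximizing measures, which are stated in Subsection~\ref{ss:A}. No result of \cite{LS24} is used. We do not reprove the other theorems of that article.

Section~\ref{s:return} carries out step~(i). Section~\ref{s:zero} carries out steps~(ii) and~(iii) and proves Theorems~\ref{t:A} and~\ref{t:B}. Three standard lemmas are proved in Appendix~\ref{s:appendix}.

\section{Equilibrium states of returning sets}\label{s:return}

This section concerns a fixed temperature. We state two standard lemmas and the return estimate, and then prove the estimate. Fix $A\in\aholder$, and put
\[
\omega(r)\coloneqq\abs{A}_\alpha(\lambda^\alpha-1)^{-1}r^\alpha .
\]

\begin{lemma}[Pairing of preimages]\label{l:pair}
There exist $N\in\N$ and $\xi>0$ with the following properties. Every point has at most $N$ preimages under $T$. If $d(x,y)<\xi$ and $n\in\N$, then there is a bijection $z\mapsto z'$ from $T^{-n}(x)$ onto $T^{-n}(y)$ such that $d(T^j(z),T^j(z'))\leq\lambda^{j-n}d(x,y)$ for $0\leq j\leq n$, and
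\begin{equation}\label{eq:dist}
\abs{S_nA(z)-S_nA(z')}\leq\omega(d(x,y)).
\end{equation}
\end{lemma}

We say that $z'$ is \emph{paired} with $z$. The lemma shows that $\cR_\psi$ preserves $C(X,\R)$ for every continuous $\psi$. By a monotone class argument, it also preserves the bounded Borel functions.

\begin{lemma}[Pressure from preimages]\label{l:pressure}
For all $\psi\in C(X,\R)$ and $\nu\in\cM(X,T)$, the following hold:
\begin{enumerate}
\smallskip
\item $P(T,\psi)=\limsup_{n\to+\infty}\frac1n\log\norm{\cR_\psi^n\one}$.
\smallskip
\item $h_\nu(T)\leq\log N$ and $\limsup_{n\to+\infty}\frac1n\max S_n\psi\leq Q(T,\psi)$.
\end{enumerate}
\end{lemma}

\begin{prop}[Return estimate]\label{p:return}
Let $\beta>0$, let $\mu$ be an equilibrium state for $\beta A$, and put $\varphi\coloneqq\beta A-P(T,\beta A)$. Let $U$ be an open set with $\diam U\leq r<\xi$. Then for every $n\in\N$ and every Borel set $E\subseteq U\cap T^{-n}(U)$,
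\begin{equation}\label{eq:return}
e^{-\beta\omega(r)}\int\!\cR_\varphi^n\one_E\dd\mu\leq\mu(E)\leq e^{\beta\omega(r)}\int\!\cR_\varphi^n\one_E\dd\mu .
\end{equation}
\end{prop}

\begin{proof}
Fix $t\in(0,1]$. Since $P(T,\varphi)=0$, Lemma~\ref{l:pressure}~(i) shows that
\[
u\coloneqq\sum_{k\geq0}e^{-kt^2}\cR_\varphi^k\one
\]
converges uniformly. Thus $u$ is continuous, $u\geq1$, and $e^{-t^2}\cR_\varphi u=u-1$. Applying \eqref{eq:dist} term by term gives
\begin{equation}\label{eq:u}
u(x)\leq e^{\beta\omega(r)}u(y)\qquad\text{for all }x,y\in U.
\end{equation}
Put $\psi\coloneqq\varphi+\log u-\log u\circ T-t^2$ and $M\coloneqq\cR_\psi$. Then
\[
M^nf=e^{-nt^2}\,\cR_\varphi^n(uf)/u,\qquad M\one\leq1,\qquad h_\mu(T)+\int\!\psi\dd\mu=-t^2 .
\]

\smallskip
\emph{Claim.} $\bigl|\int(f-Mf)\dd\mu\bigr|\leq2t$ for every continuous $f\colon X\to[0,1]$.
\smallskip

For $s=\pm t$, let $\chi\coloneqq\psi+s\bigl(f-(Mf)\circ T\bigr)$. As $e^{sf}\leq1+t^2+sf$, we have
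\[
\cR_\chi\one=e^{-sMf}M\bigl(e^{sf}\bigr)\leq e^{-sMf}\bigl(1+t^2+sMf\bigr)\leq e^{t^2}.
\]
Hence $P(T,\chi)\leq t^2$ by Lemma~\ref{l:pressure}~(i), and so
\[
-t^2+s\int(f-Mf)\dd\mu=h_\mu(T)+\int\!\chi\dd\mu\leq t^2 .
\]
The two choices of $s$ give the claim.

\smallskip
Since $M$ preserves the continuous functions with values in $[0,1]$, iterating the claim gives $\bigl|\int(f-M^nf)\dd\mu\bigr|\leq2nt$. Suppose now that $f$ vanishes outside the open set $O\coloneqq U\cap T^{-n}(U)$. A preimage $z\in T^{-n}(x)$ contributes to $M^nf(x)$ only if both $z$ and $x$ lie in $U$. So \eqref{eq:u} yields
\[
e^{-nt^2-\beta\omega(r)}\cR_\varphi^nf\leq M^nf\leq e^{\beta\omega(r)}\cR_\varphi^nf .
\]
Integrating and letting $t\to0^+$, we obtain \eqref{eq:return} with $f$ in place of $\one_E$. Both $\mu$ and $E\mapsto\int\cR_\varphi^n\one_E\dd\mu$ are finite Borel measures. Therefore \eqref{eq:return} follows for open $E\subseteq O$ by monotone convergence, and then for Borel $E\subseteq O$ by outer regularity.
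\end{proof}

\section{Zero-temperature estimates}\label{s:zero}

In Subsection~\ref{ss:balls} we estimate the mass of small balls. Theorems~\ref{t:A} and~\ref{t:B} are proved in Subsections~\ref{ss:A} and~\ref{ss:B}.

Let $A$, $p$, and $\mu_{\beta A}$ be as in Theorem~\ref{t:A}. Subtracting a constant from $A$, we assume that $Q(T,A)=0$. The cost of a loop $(z,n)$ is then $-S_nA(z)$. By Lemma~\ref{l:pressure}~(ii), every equilibrium state $\mu$ for $\beta A$, with $\beta>0$, satisfies
\begin{equation}\label{eq:basic}
0\leq P(T,\beta A)\leq\log N\qquad\text{and}\qquad\int\!A\dd\mu\geq-\frac{\log N}{\beta}.
\end{equation}

\subsection{The mass of a small ball}\label{ss:balls}
The hypothesis on $p$ is used only through the following lemma.

\begin{lemma}[Cost of avoiding $p$]\label{l:avoid}
For every ball $B=B(p,\epsilon)$ there exist $\delta,C>0$ such that, with $\beta_0\coloneqq(1+\log N)/\delta$, the following hold:
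\begin{enumerate}
\smallskip
\item If $T^j(z)\notin B$ for all $0<j<n$, then $S_nA(z)\leq C-\delta n$.
\smallskip
\item If $\beta\geq\beta_0$ and $\mu$ is an equilibrium state for $\beta A$, then $\mu(B)\geq\delta$ and $\mu$-almost every orbit meets $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\coloneqq\max\{0,\,1-d(\cdot,p)/\epsilon\}$, so that $0\leq g\leq\one_B$. An invariant measure $\nu$ either has $\int A\dd\nu<0$, or is maximizing and so has $\int g\dd\nu>0$. In both cases $\int(A-g)\dd\nu<0$. The maximum defining $Q$ is attained, so $Q(T,A-g)=-2\delta$ for some $\delta>0$.

\smallskip
(i) By Lemma~\ref{l:pressure}~(ii), there is $C>0$ with $S_n(A-g)\leq C-1-\delta n$ for all $n\in\N$. For $z$ as in (i), we have $S_ng(z)\leq1$.

\smallskip
(ii) By \eqref{eq:basic}, $\mu(B)\geq\int g\dd\mu\geq2\delta+\int A\dd\mu\geq\delta$. Let $K$ be the set of points whose orbit never meets $B$. Since $K\subseteq T^{-1}(K)$, this set is invariant modulo $\mu$. If $\mu(K)>0$, then the normalized restriction of $\mu$ to $K$ is also an equilibrium state, because entropy is affine. It gives no mass to $B$, contrary to the bound just proved.
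\end{proof}

We use Kac's formula in the form of an inequality.

\begin{lemma}[Kac]\label{l:kac}
Let $\mu\in\cM(X,T)$, and let $B$ and $V$ be Borel sets such that $\mu$-almost every orbit meets $B$. Let $E_n$ be the set of points $z\in B$ that first return to $B$ at time $n$ and satisfy $T^k(z)\in V$ for some $0\leq k<n$. Then $\mu(V)\leq\sum_{n\geq1}n\mu(E_n)$.
\end{lemma}

\begin{prop}[Local bounds]\label{p:local}
For all $x\in X$ and $\epsilon\in(0,\xi/6)$,
\begin{align}
\liminf_{\beta\to+\infty}\frac1\beta\log\mu_{\beta A}(B(x,3\epsilon))&\geq-I_\epsilon(x)-2\omega(6\epsilon),\label{eq:lower}\\
\limsup_{\beta\to+\infty}\frac1\beta\log\mu_{\beta A}(B(x,\epsilon))&\leq-I_\epsilon(x)+\omega(2\epsilon).\label{eq:upper}
\end{align}
\end{prop}

\begin{proof}
Let $B\coloneqq B(p,\epsilon)$, and take $\delta$, $C$, $\beta_0$ from Lemma~\ref{l:avoid}. Let $\beta>\max\{1,\beta_0\}$, $\mu\coloneqq\mu_{\beta A}$, and $\varphi\coloneqq\beta A-P(T,\beta A)$.

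\smallskip
\emph{Lower bound.} Let $(z,n)$ be an $\epsilon$-loop through $x$, with $k$ as in Definition~\ref{d:loop}. Put
\[
U\coloneqq B(p,3\epsilon),\qquad E\coloneqq U\cap T^{-n}(U)\cap T^{-k}(B(x,3\epsilon)).
\]
Every $y\in B$ is at distance less than $2\epsilon$ from $T^n(z)$. So the point $z'\in T^{-n}(y)$ paired with $z$ lies in $E$, and $S_nA(z')\geq S_nA(z)-\omega(2\epsilon)$. By \eqref{eq:basic}, it follows that $\cR_\varphi^n\one_E\geq N^{-n}e^{\beta(S_nA(z)-\omega(2\epsilon))}$ on $B$. Invariance of $\mu$, Proposition~\ref{p:return}, and $\mu(B)\geq\delta$ now give
\[
\mu(B(x,3\epsilon))\geq\mu(E)\geq\delta N^{-n}e^{\beta(S_nA(z)-2\omega(6\epsilon))}.
\]
Letting $\beta\to+\infty$ and then taking the supremum over loops proves \eqref{eq:lower}. If there is no loop, then \eqref{eq:lower} is trivial.

\smallskip
\emph{Upper bound.} Fix a real number $a<I_\epsilon(x)$, and let $E_n$ be as in Lemma~\ref{l:kac} with $V=B(x,\epsilon)$. If $z\in E_n$, then $(z,n)$ is an $\epsilon$-loop through $x$, so $S_nA(z)\leq-a$. Also $S_nA(z)\leq C-\delta n$ by Lemma~\ref{l:avoid}~(i). Combining the two bounds with weights $\beta-\beta_0$ and $\beta_0$, we get
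\[
\beta S_nA(z)\leq-\beta a+\beta_0(a+C)-n(1+\log N).
\]
Every point has at most $N^n$ preimages under $T^n$, and $\varphi\leq\beta A$ by \eqref{eq:basic}. Hence $\cR_\varphi^n\one_{E_n}\leq e^{-\beta a+\beta_0(a+C)-n}$. By Lemma~\ref{l:avoid}~(ii), Lemma~\ref{l:kac}, and Proposition~\ref{p:return} with $U=B$,
\[
\mu(B(x,\epsilon))\leq\sum_{n\geq1}n\mu(E_n)\leq e^{\beta(\omega(2\epsilon)-a)}\,e^{\beta_0(a+C)}\sum_{n\geq1}ne^{-n}.
\]
Letting $\beta\to+\infty$ and then $a\to I_\epsilon(x)$ proves \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}\label{ss:A}

\begin{proof}[\bf Proof of Theorem~\ref{t:A}]
Let $\cG$ be open and $x\in\cG$. Letting $\epsilon\to0^+$ in \eqref{eq:lower} gives $\liminf_{\beta\to+\infty}\beta^{-1}\log\mu_{\beta A}(\cG)\geq-I(x)$. This is the first inequality in \eqref{eq:LDP}, and the case $\cG=X$ shows that $I\geq0$.

If $d(x,y)<\epsilon/2$, then every $\epsilon/2$-loop through $y$ is an $\epsilon$-loop through $x$. Thus $I\geq I_\epsilon(x)$ on $B(x,\epsilon/2)$ for every $\epsilon>0$, and $I$ is lower semi-continuous.

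Let $\cK$ be closed, and fix a real number $a<\inf_{\cK}I$. By \eqref{eq:upper}, each $x\in\cK$ has a neighborhood $V_x$ with $\limsup_{\beta\to+\infty}\beta^{-1}\log\mu_{\beta A}(V_x)\leq-a$. Finitely many of these neighborhoods cover $\cK$, so the same bound holds for $\cK$. This gives the second inequality in \eqref{eq:LDP}, and the large deviation principle is proved.

\smallskip
For the last assertion, we quote two results on maximizing measures.
\begin{enumerate}
\smallskip
\item (Jenkinson \cite[Theorem~3.2]{Je06}.) For a continuous map of a compact metric space $X$ and a topological vector space densely and continuously embedded in $C(X,\R)$, the elements with a unique maximizing measure form a countable intersection of open and dense sets.
\smallskip
\item (Contreras \cite[Theorem~A]{Co16}.) For an open Lipschitz distance-expanding surjection of a compact metric space, there is an open and dense set of Lipschitz functions with a unique maximizing measure.
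\smallskip
\end{enumerate}
The first applies to $\aholder$. We apply the second, with the metric $d^\alpha$, to the restriction of $T$ to $Y\coloneqq\bigcap_{n\in\N}T^n(X)$. This compact set satisfies $T(Y)=Y$ and carries all invariant measures. By Lemma~\ref{l:pair}, it contains its own $\xi$-neighborhood. So $T|_Y$ is open, and the restriction map $\aholder\to C^{0,\alpha}(Y,d)$ has a bounded linear right inverse, namely extension by zero. Hence the preimage of an open and dense set under this map is open and dense.
\end{proof}

\begin{rem}\label{r:dini}
In the proof of the large deviation principle, H\"older continuity serves only to provide a nondecreasing function $\omega$ that tends to $0$ at $0$ and satisfies \eqref{eq:dist}. If $A$ has a Dini modulus of continuity $\rho$, one can take $\omega(r)=\sum_{j\geq1}\rho(\lambda^{-j}r)$. The same proof therefore gives the large deviation principle of \cite[Theorem~A~(ii)]{JLS26}, without the mixing assumption.
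\end{rem}

\subsection{Proof of Theorem~\ref{t:B}}\label{ss:B}

\begin{proof}[\bf Proof of Theorem~\ref{t:B}]
Put $\Sigma\coloneqq\sum_{j\geq0}R\circ T^j$. This function is lower semi-continuous, satisfies $\Sigma=R+\Sigma\circ T$, and vanishes on the support of any maximizing measure. So it suffices to prove that $I\leq\Sigma\leq J\leq I$ for every $J$ as in the statement. Iterating $J=R+J\circ T$ gives $\Sigma\leq J$.

Let $\theta(\epsilon)$ be the oscillation of $v$ on $B(p,2\epsilon)$. Note that $S_nR=v\circ T^n-v-S_nA$. By Lemma~\ref{l:avoid}~(i), a forward or backward orbit along which $R$ is summable must therefore meet $B(p,\epsilon)$ at some nonzero time, for every $\epsilon>0$.

Suppose that $\Sigma(x)<+\infty$. Then $T^m(x)\in B(p,\epsilon)$ for some $m\in\N$. Since $v$ is calibrated, there are points $x_0=x,x_1,x_2,\dots$ with $T(x_j)=x_{j-1}$ and $R(x_j)=0$ for all $j\in\N$. Then $x_k\in B(p,\epsilon)$ for some $k\in\N$. The pair $(x_k,k+m)$ is an $\epsilon$-loop through $x$ of cost at most $\Sigma(x)+\theta(\epsilon)$. Hence $I\leq\Sigma$.

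Finally, both $J$ and $R$ vanish along the forward orbit of a zero of $J$. That orbit meets every ball centered at $p$, so $J(p)=0$ by lower semi-continuity. Given an $\epsilon$-loop $(z,n)$ through $x$ with $\epsilon<\xi$, let $k$ be as in Definition~\ref{d:loop} and let $z'\in T^{-n}(p)$ be paired with $z$. Then $z'\in B(p,2\epsilon)$, $T^k(z')\in B(x,2\epsilon)$, and
\[
J\bigl(T^k(z')\bigr)\leq J(z')=S_nR(z')\leq-S_nA(z)+\omega(\epsilon)+\theta(\epsilon).
\]
Thus $\inf_{B(x,2\epsilon)}J\leq I_\epsilon(x)+\omega(\epsilon)+\theta(\epsilon)$. Letting $\epsilon\to0^+$ gives $J(x)\leq I(x)$.
\end{proof}

\appendix
\section{Proofs of the standard lemmas}\label{s:appendix}

Lemmas~\ref{l:pair}, \ref{l:pressure}, and~\ref{l:kac} are known; see e.g.~\cite[Chapter~4]{PU10}, \cite{BK19}, and \cite{Ka47}. We prove them in the generality used above.

\begin{proof}[\bf Proof of Lemma~\ref{l:pair}]
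Distinct points with the same image are more than $2\eta$ apart, so compactness gives $N$.

There is $\xi>0$ with $B(T(z),\xi)\subseteq T(B(z,\eta))$ for all $z\in X$. Otherwise we could find $z_i\to z$ and $y_i\to T(z)$ with $y_i\notin T(B(z_i,\eta))$. For large $i$, however, this set contains the neighborhood $T(B(z,\eta/2))$ of $T(z)$.

If $d(x,y)<\xi$ and $T(z)=x$, then $B(z,\eta)$ contains exactly one point $z'$ of $T^{-1}(y)$, and $d(z,z')\leq\lambda^{-1}d(x,y)$. Exchanging $x$ and $y$ gives the inverse of $z\mapsto z'$. Since $d(z,z')<\xi$, the construction can be iterated. Summing a geometric series gives \eqref{eq:dist}.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:pressure}]
(i) Two distinct points of $T^{-n}(x)$ have iterates more than $2\eta$ apart at the last time when these iterates differ. So $T^{-n}(x)$ is $(n,r)$-separated for all $r\leq2\eta$, and \eqref{eq:VP} shows that the limit superior is at most $P(T,\psi)$.

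Conversely, let $r<\xi$ and let $F$ be a finite $r$-dense subset of $X$. By Lemma~\ref{l:pair}, $T^{-n}(F)$ is $(n,r)$-spanning. The sum of $e^{S_n\psi}$ over this set is at most $\card(F)\norm{\cR_\psi^n\one}$, so \eqref{eq:VP} gives the reverse inequality.

\smallskip
(ii) By (i), $h_\nu(T)\leq P(T,0)\leq\log N$. For $\gamma>0$ we have $e^{\gamma S_n\psi(z)}\leq\cR_{\gamma\psi}^n\one(T^n(z))$. Hence
\[
\limsup_{n\to+\infty}\frac1n\max S_n\psi\leq\frac{P(T,\gamma\psi)}{\gamma}\leq Q(T,\psi)+\frac{\log N}{\gamma},
\]
and we let $\gamma\to+\infty$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:kac}]
Let $W_m$ be the set of points that avoid $B$ at the times $0,\dots,m$, so that $\mu(W_m)\to0$. By invariance, almost every $z\in T^{-m}(V)\smallsetminus W_m$ also visits $B$ after time $m$. For such $z$, let $m-k$ be its last visit up to time $m$, and let $m-k+n$ be the next one. Then $0\leq k<n$ and $T^{m-k}(z)\in E_n$. For each $n$ there are at most $n$ values of $k$, so invariance gives
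\[
\mu(V)=\mu(T^{-m}(V))\leq\mu(W_m)+\sum_{n\geq1}n\mu(E_n).
\]
Now let $m\to+\infty$.
\end{proof}

\end{document}
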